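\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{The `almost' Cercignani inequality\\ for the Kac Walk on an arbitrary graph}
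\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Kac Walk in which particles $i$ and $j$ collide at rate $c_{ij}(1+v_i^2+v_j^2)^\gamma$, for arbitrary weights $c_{ij}$ and $\gamma\in[0,1]$. For densities that are bounded by $e^{LN}$ and have a bounded moment of order $2k>2$, we show that the entropy production $d$ and the entropy $h$ per particle satisfy $d\geq \kappa\lambda h^{1+(1-\gamma)/(k-1)}$. Here $\lambda$ is the spectral gap of the weighted graph, and $\kappa$ depends neither on $N$ nor on the graph. Carlen, Carvalho and Einav obtained this exponent on the complete graph, under stronger hypotheses and with a constant that vanishes as $N\to\infty$. For $\gamma=0$ we gain a logarithm, and with this gain the dependence on $h$ is optimal for every $\gamma$. The proof represents the energies as the occupation measure of an auxiliary Markov chain.
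\end{abstract}

\medskip
\leftline{\footnotesize{\qquad Mathematics subject classification numbers: 82C40, 60K35, 39B62}}
\leftline{\footnotesize{\qquad Key Words: Kac Walk, Entropy Production, Cercignani Conjecture, Stick Breaking}}

\section{Introduction}

The Kac Walk \cite{K} models $N\geq2$ particles with one dimensional velocities that exchange energy in random binary collisions. Its state $v=(v_1,\dots,v_N)$ lies on the sphere $\mathbb{S}^{N-1}(\sqrt N)$, whose uniform probability measure we denote by $\sigma$. A collision of the pair $(i,j)$ is a rotation $\cR_{ij,\theta}$ of the $(v_i,v_j)$ plane through a uniform angle. Set
$$E_{ij}=v_i^2+v_j^2,\qquad Q_{ij}F=\frac1{2\pi}\int_0^{2\pi}F\circ\cR_{ij,\theta}\,d\theta .$$
Given weights $c_{ij}=c_{ji}\geq0$ forming a connected graph, and $\gamma\in[0,1]$, the density of the state with respect to $\sigma$ solves the master equation
\begin{equation}\label{master}
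\partial_tF=\sum_{i<j}c_{ij}(1+E_{ij})^\gamma\,(Q_{ij}F-F).
\end{equation}
The choice $c_{ij}=2/(N-1)$, which we call the complete graph, is the model of \cite{V,CCE}. Its limit as $N\to\infty$ is the Kac-Boltzmann equation. Nearest neighbour weights on a lattice give a model of heat conduction of the type introduced by Kipnis, Marchioro and Presutti \cite{KMP}.

\subsection{The Connection with the Random Walk on the Graph}

The \emph{spectral gap of the graph} is the largest number $\lambda$ such that
\begin{equation}\label{gap}
\lambda\sum_i(\xi_i-\bar\xi)^2=\frac\lambda N\sum_{i<j}(\xi_i-\xi_j)^2\leq\sum_{i<j}c_{ij}(\xi_i-\xi_j)^2\qquad\text{for all }\xi\in\R^N,
\end{equation}
where $\bar\xi$ is the mean of $\xi$. It equals $2N/(N-1)$ on the complete graph, and is of order $n^{-2}$ on a discrete torus of side $n$. When $\gamma=0$ the mean energies solve the heat equation on the graph, and relax at rate $\lambda/2$.

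Kim, Quattropani and Sau showed that $\lambda$ also governs relaxation in $L^2$. By \cite[Theorem 1.1]{KQS} with $\alpha\equiv1/2$, every square integrable function $u$ of $(v_1^2,\dots,v_N^2)$ satisfies
\begin{equation}\label{KQS}
\Var_\sigma(u)\leq\frac4\lambda\sum_{i<j}c_{ij}\int(u-Q_{ij}u)^2d\sigma .
\end{equation}
See \cite{CQS} for further results, and \cite{GKS,Sa} for energy dependent rates on a segment. Since $L^2$ norms of macroscopic states grow exponentially in $N$, such bounds do not give their relaxation time. For that purpose one turns to the entropy.

\subsection{Entropy Production and Cercignani's Conjecture}

With $\psi(x,y)=(x-y)\log(x/y)$, the entropy of a probability density $F$ and its production under \eqref{master} are
$$H(F)=\int F\log F\,d\sigma,\qquad D_\gamma(F)=\sum_{i<j}\frac{c_{ij}}{4\pi}\int\!\!\int_0^{2\pi}(1+E_{ij})^\gamma\,\psi(F,F\circ\cR_{ij,\theta})\,d\theta\,d\sigma .$$
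We write $h=H(F)/N$ and $d_\gamma=D_\gamma(F)/N$.

On the complete graph, Cercignani's conjecture asks for $d_\gamma\geq\kappa h$ with $\kappa$ independent of $N$. Villani \cite{V} proved $d_\gamma\geq\kappa N^{\gamma-1}h$, which settles the case $\gamma=1$. For $\gamma=0$ the conjecture fails \cite{CCRLV,E}, and Gao, Wang and Xia \cite{GWX} recently showed that the best constant is $2/(N-1)$. The inequality of Caputo and Salez \cite{CS} allows general weights, but for pair collisions its constant is $\min_{i<j}c_{ij}$, which is zero as soon as one edge is missing.

The `almost' Cercignani conjecture asks instead for $d_\gamma\geq\kappa h^{1+\epsilon}$ under a priori bounds on $F$. The closest work to ours is that of Carlen, Carvalho and Einav \cite{CCE}, who treat permutation symmetric densities on the complete graph with a bounded moment of order $2k$. If $F$ is \emph{log-scalable}, meaning $|\log F|\leq LN$, their Theorem 1.4 gives
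\begin{equation}\label{CCE}
d_\gamma\geq\kappa\,N^{-\frac{1-\gamma}{k-1}}\,h^{1+\frac{1-\gamma}{k-1}} .
\end{equation}
These hypotheses are preserved by the flow, but the constant degenerates. Their Theorem 1.5 is uniform in $N$. It has a larger exponent, and assumes a `log-power' property whose propagation they leave open.

\subsection{Main Results}

We remove the power of $N$ from \eqref{CCE}, along with the symmetry assumption and the lower bound on $F$, and we do so on every graph. Throughout, $C$ denotes a universal constant that may change from line to line. Define
$$\cT_R=\frac1N\sum_i\int_{v_i^2>R}v_i^2F\,d\sigma,\qquad \cM_{2k}(F)=\frac1N\sum_i\int|v_i|^{2k}F\,d\sigma .$$
The basic inequality requires no assumption on the density.

\begin{theorem}\label{thm:main}
For every connected weighted graph, every $\gamma\in[0,1]$, every probability density $F$ and all $R,L\geq1$,
\begin{equation}\label{main}
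h\leq CL\left(\frac{R^{1-\gamma}}{\lambda}\,d_\gamma+\cT_R\right)+\frac CN\int F\log_+\!\big(e^{-LN}F\big)\,d\sigma .
\end{equation}
\end{theorem}

It leads to the following forms of Cercignani's inequality.

\begin{theorem}\label{thm:cerc}
Let $F\leq e^{LN}$ be a probability density, with $L\geq1$.
\begin{enumerate}
\item[(i)] We have $d_1\geq\lambda h/(CL)$.
\item[(ii)] If $\cM_{2k}(F)\leq\cM$ for some $k>1$, there is $\kappa=\kappa(k,L,\cM)>0$ such that
\begin{equation}\label{poly}
d_\gamma\geq\kappa\lambda\,h^{1+\frac{1-\gamma}{k-1}}\quad(0\leq\gamma\leq1),\qquad
d_0\geq\kappa\lambda\,h^{1+\frac1{k-1}}\log\Big(2+\frac1h\Big).
\end{equation}
\item[(iii)] If $\frac1N\sum_i\int e^{a|v_i|^\mu}F\,d\sigma\leq\cM$ for some $a,\mu>0$, there is $\kappa=\kappa(a,\mu,L,\cM)>0$ such that
$$d_\gamma\geq\kappa\lambda\,h\,\Big[\log\Big(2+\frac1h\Big)\Big]^{-\frac{2(1-\gamma)}\mu}.$$
\end{enumerate}
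\end{theorem}

For $\gamma=0$ and $\gamma=1$ we deduce that the entropy per particle relaxes in a time of order at most $1/\lambda$ on every graph (Theorem \ref{thm:rate}). The next theorem shows that parts (i) and (ii) are sharp. We make no such claim for (iii).

\begin{theorem}\label{thm:opt}
Fix $k>1$ and $\gamma\in[0,1]$. There are constants $L,\cM,K$, depending only on $k$ and $\gamma$, with the following properties. Call $F$ admissible if $F\leq e^{LN}$ and $\cM_{2k}(F)\leq\cM$.
\begin{enumerate}
\item[(i)] There are graphs and admissible densities with $h>0$ arbitrarily small, such that $d_\gamma\leq K\lambda h^{1+\frac{1-\gamma}{k-1}}$ if $\gamma>0$, and $d_0\leq K\lambda h^{1+\frac1{k-1}}\log(1/h)$ if $\gamma=0$.
\item[(ii)] On every graph there is a density $F\leq2$ with $h>0$ and $d_1\leq C\lambda h$. On every large discrete torus of fixed dimension there is an admissible density with $h\geq1/K$ and $d_\gamma\leq K\lambda$.
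\item[(iii)] If $\gamma<1$, the upper bound on $F$ cannot be omitted: on complete graphs there are densities with $\cM_{2k}(F)\leq\cM$, $h\geq1/8$ and $d_\gamma$ arbitrarily small.
\end{enumerate}
\end{theorem}

Finally, one can let $N\to\infty$, as Kac proposed. Let $M_T$ be the centred Maxwellian of variance $T$, let $H(f|g)=\int f\log(f/g)$, and put
$$\cD_\gamma(f,g)=\frac1{4\pi}\int_{\R^2}\int_0^{2\pi}(1+|w|^2)^\gamma\,\psi\big(f\otimes g,(f\otimes g)\circ\cR_{12,\theta}\big)\,d\theta\,dw .$$
Then $\cD_\gamma(f,f)$ is the entropy production of the Kac-Boltzmann equation.

\begin{cor}\label{cor:KB}
Let $f$ be a probability density on $\R$ with unit second moment, $H(f|M_1)\leq H_0$, and $\int|v|^{2k}f\leq\cM$ for some $k>1$. Then
$\cD_\gamma(f,f)\geq\kappa\,H(f|M_1)^{1+\frac{1-\gamma}{k-1}}$ with $\kappa=\kappa(k,H_0,\cM)>0$.
\end{cor}

Compared with \cite[Theorem 1.6]{CCE}, the exponent is smaller when $\gamma<1$, and neither finite Fisher information nor a Gaussian lower bound is needed.

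\subsection{Organization of the Paper}

In Section \ref{sec:stick} we write $H(F)$ as the entropy of a point process and estimate it by Hellinger distances. The process is Sethuraman's stick breaking construction \cite{Se}, read as an occupation measure (compare \cite{DLS}). Proving entropy inequalities on a path space is a familiar strategy \cite{Wu,Le}. Section \ref{sec:ineq} proves Theorems \ref{thm:main} and \ref{thm:cerc} and applies them to the master equation. We use \eqref{gap} on the position of a single piece of energy while everything else is frozen, an idea used for particle systems in \cite{HS,KS}. The splitting at energy $R$ follows \cite{V,CCE}, but we apply it to a quadratic form in $\sqrt F$, so that its error contains no logarithm of $F$. Section \ref{sec:tensor} builds densities on the sphere from product measures, and Section \ref{sec:opt} uses them to prove Corollary \ref{cor:KB} and Theorem \ref{thm:opt}.

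\section{Stick Breaking and the Entropy}\label{sec:stick}

Put $x_i=v_i^2/N$. Under $\sigma$, the vector $x$ has the Dirichlet law $\nu$ with all parameters $1/2$. Let $\nu_j=Nx_j\,\nu$, which is the Dirichlet law whose $j$-th parameter is raised to $3/2$. In this section $F$ is a probability density that depends only on $x$, and is bounded above and away from zero.

Under a probability $\P$, let $I_1,I_2,\dots$ be uniform on $\{1,\dots,N\}$ and let $\Delta_1,\Delta_2,\dots$ be exponential of rate $N/2$, all independent. Set $\tau_0=0$, $\tau_n=\Delta_1+\dots+\Delta_n$, and $I(\tau)=I_{n+1}$ for $\tau_n\leq\tau<\tau_{n+1}$. With $\be_j$ the coordinate vectors, define
$$Y(\tau)=\int_0^\tau e^{-s}\,\be_{I(s)}\,ds,\qquad x=Y(\infty),\qquad Z^n=x-Y(\tau_n).$$
Let $\cF_n=\sigma(I_1,\Delta_1,\dots,I_n,\Delta_n)$. Let $\cG_\tau$ be generated by $I_1$ and the marked points $(\tau_n,I_{n+1})$ with $\tau_n\leq\tau$. Two classical facts will be used.
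\begin{enumerate}
\item[(S1)] The vector $x$ has law $\nu$. Given $\cG_\tau$, the vector $e^\tau(x-Y(\tau))$ has law $\nu_{I(\tau)}$. The same holds at the times $\tau_n$.
\item[(S2)] Given $x$ and $\cF_n$, we have $I_{n+1}=j$ with probability $e^{\tau_n}Z^n_j$. In that case $Z^{n+1}_j=UZ^n_j$, where $U$ has conditional density $1/(2\sqrt u)$ on $(0,1)$.
\end{enumerate}
To check them, take independent Gamma variables $G_1,\dots,G_N$ of shape $1/2$ and $G_0$ of shape $1$, and let $S=G_1+\dots+G_N$. Then $z=G_0/(G_0+S)$ is distributed as $1-e^{-\Delta_1}$ and is independent of $x'=(G_i/S)_{i\geq1}\sim\nu$. The vector $z\be_j+(1-z)x'$ has law $\nu_j$ and is independent of $U=G_j/(G_j+G_0)$. As $\frac1N\sum_j\nu_j=\nu$, iteration and the Markov property give (S1), and Bayes' formula gives (S2). In particular,
\begin{equation}\label{Z}
\E\big[Z_j^n-Z_j^{n+1}\,\big|\,x,\cF_n\big]=\tfrac23e^{\tau_n}(Z_j^n)^2 .
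\end{equation}

For a bounded function $g\geq0$ on the simplex, let
$$m_j[g](\tau)=\int g\big(Y(\tau)+e^{-\tau}x'\big)\,\nu_j(dx').$$
Exchanging $x_i'$ and $x_j'$ shows that
\begin{equation}\label{sym}
m_i[g]=m_j[g]\qquad\text{whenever }g=Q_{ij}g,
\end{equation}
since such a $g$ depends on $x_i,x_j$ only through their sum. The points with mark $j$ have intensity $1/2$, so for predictable $\phi\geq0$,
\begin{equation}\label{comp}
\E\Big[g(x)\sum_{n\geq1}\phi(\tau_n)\one_{I_{n+1}=j}\Big]=\frac12\int_0^\infty\E\big[\phi\,m_j[g]\big]\,d\tau .
\end{equation}

Now let $\P_F=F(x)\,\P$. The conditional law given $x$ is unchanged, so (S2) and \eqref{Z} hold under $\P_F$. Write
$$m_j=m_j[F],\qquad m=\frac1N\sum_jm_j,\qquad r^n_j=\frac{m_j(\tau_n)}{m(\tau_n)},\qquad\rho_j(\tau)=\frac{m_j(\tau)}{m_{I(\tau-)}(\tau)} .$$
The density of $\P_F$ is $m_{I(\tau)}(\tau)$ on $\cG_\tau$ and $m(\tau_n)$ on $\cF_n$. Hence
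\begin{equation}\label{pred}
\frac{r_j^n}N=\P_F(I_{n+1}=j\,|\,\cF_n)=\E_F\big[e^{\tau_n}Z^n_j\,\big|\,\cF_n\big].
\end{equation}
By \eqref{comp}, the points with mark $j$ have the bounded intensity $\rho_j/2$ under $\P_F$. The likelihood formula for marked point processes \cite{J} then reads
$$\log m_{I(\tau)}(\tau)=\log r^0_{I_1}+\sum_{0<\tau_n\leq\tau}\log\rho_{I_{n+1}}(\tau_n)-\frac12\int_0^\tau\sum_j(\rho_j-1)\,ds .$$
The left side converges boundedly to $\log F(x)$. With $\ell(\rho)=\rho\log\rho-\rho+1$, we obtain
\begin{equation}\label{girs}
\E_F\Big[\log\frac{F(x)}{m_{I(s)}(s)}\,\Big|\,\cG_s\Big]=\frac12\,\E_F\Big[\int_s^\infty\sum_j\ell(\rho_j)\,d\tau\,\Big|\,\cG_s\Big].
\end{equation}

We shall replace $\ell$ by Hellinger distances. For $\rho\geq0$ and $s\geq1$,
\begin{equation}\label{elem}
\tfrac12-\rho\leq(\sqrt\rho-1)^2\leq\ell(\rho)\leq Cs(\sqrt\rho-1)^2+\rho\log_+(e^{-s}\rho);
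\end{equation}
for the last bound, treat $\rho\leq4$ and $\rho>4$ separately. Define
$$a_n=\frac1N\sum_j\Big(\sqrt{r^n_j}-1\Big)^2,\quad \cA=\sum_{n\geq0}\E_Fa_n,\qquad \beta=\frac12\sum_j(\sqrt{\rho_j}-1)^2,\quad\cB=\E_F\int_0^\infty\beta\,d\tau .$$
The quantity $\cA$ is controlled directly by the graph. Let $J_{ij}=\int F\log(F/Q_{ij}F)\,d\sigma$. Jensen's inequality gives $J_{ij}\leq\int(F-Q_{ij}F)\log F\,d\sigma$, and therefore
\begin{equation}\label{JD}
\sum_{i<j}c_{ij}J_{ij}\leq D_0(F).
\end{equation}

\begin{lemma}\label{lem:A}
We have $\cA\leq4D_0(F)/\lambda$.
\end{lemma}

\begin{proof}
Fix $i\neq j$. Let $p^n$ and $q^n$ be the laws of $I_{n+1}$ given $\cF_n$ under $\P_F$ and $\P_{Q_{ij}F}$. The relative entropy of $\P_F$ with respect to $\P_{Q_{ij}F}$ is $J_{ij}$, and $q_i^n=q_j^n$ by \eqref{sym}. The chain rule and \eqref{elem} give
$$J_{ij}\geq\sum_n\E_F\sum_l\big(\sqrt{p_l^n}-\sqrt{q_l^n}\big)^2\geq\frac12\sum_n\E_F\Big(\sqrt{p_i^n}-\sqrt{p_j^n}\Big)^2 .$$
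Put $\xi_l=\sqrt{p^n_l}$ and $s=\sqrt N\,\bar\xi\in[0,1]$. Then $a_n=2(1-s)\leq2(1-s^2)=2\sum_l(\xi_l-\bar\xi)^2$. Now apply \eqref{gap} and \eqref{JD}.
\end{proof}

The next result says that a large logarithm in \eqref{girs} is paid for by Hellinger terms at later times. This is why the spectral gap of the graph suffices, and its logarithmic Sobolev constant is not needed.

\begin{prop}\label{prop:H}
We have $H(F)\leq C(\cA+\cB)$.
\end{prop}

\begin{proof}
By \eqref{girs},
$$H(F)=\frac1N\sum_j\ell(r_j^0)+\frac12\,\E_F\int_0^\infty\sum_j\ell(\rho_j)\,d\tau .$$
Use \eqref{elem} with $s=\log24$. Since $\rho_j/2$ is an intensity, the logarithmic terms become sums over the points $\tau_n$, where $\rho_j(\tau_n)=r_j^n/r_{I_n}^n$. With $\varphi(r)=\log_+(1/(4r))$, we get
\begin{equation}\label{twologs}
H(F)\leq C(\cA+\cB)+\sum_{n\geq0}\E_F\log_+\big(r^n_{I_{n+1}}/6\big)+\sum_{n\geq1}\E_F\,\varphi\big(r^n_{I_n}\big).
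\end{equation}
Let $b_n=\int_{\tau_n}^{\tau_{n+1}}\beta\,d\tau$. The integral of the total intensity over $(\tau_n,\tau_{n+1}]$ has conditional mean one. So the first inequality in \eqref{elem} gives
\begin{equation}\label{wait}
\E_F[b_n\,|\,\cG_{\tau_n}]\geq\frac N4\,\E_F[\Delta_{n+1}\,|\,\cG_{\tau_n}]-1 .
\end{equation}

\emph{The first sum in \eqref{twologs}.} Let $X=e^{\tau_n}Z_j^n$. On $\{I_{n+1}=j\}$ we have $\Delta_{n+1}\geq1-e^{-\Delta_{n+1}}=(1-U)X$. By (S2) and \eqref{pred},
$$\E_F[\Delta_{n+1}\,|\,\cF_n,I_{n+1}=j]\geq\frac23\,\frac{\E_F[X^2|\cF_n]}{\E_F[X|\cF_n]}\geq\frac{2r_j^n}{3N}.$$
As $b_n\geq0$, \eqref{wait} yields $\E_F[b_n|\cG_{\tau_n}]\geq(r^n_{I_{n+1}}/6-1)_+\geq\log_+(r^n_{I_{n+1}}/6)$. The first sum is thus at most $\cB$.

\emph{The second sum.} Let $V_n=\sum_j\varphi(r_j^n)$. Call $j$ cold at step $n$ if $r_j^n<1/4$. Only cold sites contribute to $V_n$, and there are at most $N\min(1,4a_n)$ of them. For a cold $j$ put $q=e^{-\Delta_{n+1}}r_j^{n+1}/r_j^n$. Since $Z_j^{n+1}\leq Z_j^n$, \eqref{pred} gives $\E_F[q|\cF_n]\leq1$. Moreover,
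$$\varphi(r_j^{n+1})\geq\varphi(r_j^n)-\log q-\Delta_{n+1}\geq\varphi(r_j^n)+1-q-\Delta_{n+1}.$$
Using $r(1+\varphi(r))\leq1/4$ for $r<1/4$, we find
\begin{align*}
\E_F\big[\varphi(r_j^{n+1})\one_{I_{n+1}\neq j}\,\big|\,\cF_n\big]&\geq\Big(1-\frac{r_j^n}N\Big)\big(\varphi(r_j^n)+1\big)-1-\E_F[\Delta_{n+1}|\cF_n]\\
&\geq\varphi(r_j^n)-\frac1{4N}-\E_F[\Delta_{n+1}|\cF_n].
\end{align*}
Sum over the cold sites and use \eqref{wait}:
$$\E_F\big[V_{n+1}-\varphi(r^{n+1}_{I_{n+1}})\big]\geq\E_F\big[V_n-17a_n-4b_n\big].$$
The $r_j^n$ are bounded below, and $\E_Fa_n\to0$ by Lemma \ref{lem:A}. Hence $\E_FV_n\to0$. Summing over $n$ shows that the second sum is at most $17\cA+4\cB$.
\end{proof}

It remains to estimate $\cB$. Changing the measure, we have for every $\Omega\in\cG_\tau$
\begin{equation}\label{Bref}
\E_F[\beta(\tau);\Omega]=\frac12\sum_j\E\Big[\big(\sqrt{m_j}-\sqrt{m_{I(\tau)}}\big)^2;\Omega\Big].
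\end{equation}
Since the points $\tau_n$ have intensity $N/2$ under $\P$, we also have
\begin{equation}\label{Aref}
\cA\geq\frac12\int_0^\infty\sum_j\E\big(\sqrt{m_j}-\sqrt m\big)^2d\tau .
\end{equation}
The $m_j(\tau)$ are functions of $Y(\tau)$. To compare \eqref{Bref} with \eqref{Aref}, we show that $Y(\tau)$ reveals little about the current site, however unevenly the energy is distributed. Let $K(\tau)=\#\{i:Y_i(\tau)>0\}$ be the number of visited sites.

\begin{lemma}\label{lem:site}
For almost every $\tau$ and all $i$, $\ \P(I(\tau)=i\,|\,Y(\tau))\leq2/K(\tau)$.
\end{lemma}

\begin{proof}
For $\zeta\in\{0,1,2,\dots\}^N$, let $\Lambda_\zeta$ be the product measure on $\R_+^N$ whose $i$-th factor is $y_i^{\zeta_i-1}dy_i/(\zeta_i-1)!$ if $\zeta_i\geq1$, and $\delta_0$ otherwise. Then
$$\Lambda_\zeta*\Lambda_{\be_j}=\Lambda_{\zeta+\be_j},\qquad y_j\Lambda_\zeta=\zeta_j\Lambda_{\zeta+\be_j}.$$
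In this proof $|y|=\sum_iy_i$. On $\{|y|<1\}$ consider the measure
$$\Gamma(dy)=(1-|y|)^{-N/2}\sum_{n\geq0}\P(Y(\tau_n)\in dy).$$
Starting from $Y(\tau_n)=y$, the next segment of the path has direction $\be_j$ and length greater than $z$ with probability $\frac1N\big((1-|y|-z)/(1-|y|)\big)^{N/2}$. It follows that
\begin{gather}
(1-|y|)\,\Gamma=\delta_0+\frac12\sum_j\Gamma*\Lambda_{\be_j},\label{renew}\\
\int_0^\infty e^{-\tau}\,\P\big(Y(\tau)\in dy,\ I(\tau)=i\big)\,d\tau=\frac1N(1-|y|)^{N/2}\,(\Gamma*\Lambda_{\be_i})(dy).\label{occ}
\end{gather}
By iteration, the Volterra equation \eqref{renew} has only one solution that is finite on each set $\{|y|\leq b\}$, $b<1$. We claim that
$$\Gamma=\sum_\zeta g_\zeta\Lambda_\zeta,\qquad g_\zeta=|\zeta|!\prod_i\frac{(1/2)_{\zeta_i}}{\zeta_i!},$$
where $(1/2)_n$ is the rising factorial. This series has mass $(1-b)^{-N/2}$ on $\{|y|\leq b\}$. Its coefficients satisfy
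\begin{equation}\label{coef}
g_{\zeta-\be_j}=\frac{g_\zeta}{|\zeta|}\,\frac{\zeta_j}{\zeta_j-1/2}\qquad(\zeta_j\geq1).
\end{equation}
Thus $g_0=1$ and $g_\zeta=\sum_{j:\zeta_j\geq1}(\zeta_j-\frac12)g_{\zeta-\be_j}$ for $\zeta\ne0$. This is \eqref{renew}, and the claim follows.

Consequently $\Gamma*\Lambda_{\be_i}=\sum_{\zeta:\zeta_i\geq1}g_{\zeta-\be_i}\Lambda_\zeta$. The measure $\Lambda_\zeta$ is carried by vectors with the same support as $\zeta$, and the last factor in \eqref{coef} lies in $[1,2]$. So on the vectors with exactly $K$ nonzero coordinates,
$$\Gamma*\Lambda_{\be_i}\leq\frac2K\sum_j\Gamma*\Lambda_{\be_j}.$$
Since $|Y(\tau)|=1-e^{-\tau}$ determines $\tau$, the lemma follows from \eqref{occ}.
\end{proof}

This lemma is useful once many sites have been visited. The initial period is controlled by the mean field form
$$\cE(u)=\sum_{i<j}\int(x_i+x_j)(u-Q_{ij}u)^2\,d\nu .$$

\begin{lemma}\label{lem:early}
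We have $\E_F\int_0^1\beta\,d\tau\leq4e\,\cE(\sqrt F)$.
\end{lemma}

\begin{proof}
Fix $i\neq j$ and let $g=(\sqrt F-Q_{ij}\sqrt F)^2$. Minkowski's inequality, together with \eqref{sym} for $(Q_{ij}\sqrt F)^2$, gives
$$\tfrac12\big(\sqrt{m_j}-\sqrt{m_i}\big)^2\leq m_i[g]+m_j[g].$$
By (S1), $\int_0^\infty e^{-\tau}\E[\one_{I(\tau)=i}\,m_i[g]]\,d\tau=\int x_ig\,d\nu$. By \eqref{comp} and two applications of (S2),
\begin{align*}
\int_0^\infty e^{-\tau}\E\big[\one_{I(\tau)=i}\,m_j[g]\big]\,d\tau&=2\,\E\Big[g(x)\sum_{n\geq1}e^{-\tau_n}\one_{I_n=i,\,I_{n+1}=j}\Big]\\
&=2\,\E\Big[g(x)\sum_{n\geq0}e^{\tau_n}Z^n_iZ^n_j\Big]\leq\frac32\int(x_i+x_j)\,g\,d\nu .
\end{align*}
The last step uses $2Z_iZ_j\leq Z_i^2+Z_j^2$ and the sum of \eqref{Z} over $n$. Insert these bounds in \eqref{Bref} and sum over ordered pairs.
\end{proof}

Finally we consider the event $\Omega_0=\{K(1)<N/32\}$, on which few sites have been visited by time one.

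\begin{lemma}\label{lem:bad}
We have $N\,\E\big[(\sqrt F-1)^2;\Omega_0\big]\leq C\big(\cE(\sqrt F)+\Var_\nu(\sqrt F)\big)$.
\end{lemma}

\begin{proof}
The number of jumps to new sites during $(0,1]$ is almost surely $K(1)-1$. Its $\P_F$-compensator is $\Theta=\frac12\int_0^1\sum_{j:Y_j(\tau)=0}\rho_j\,d\tau$, so
$$\E_F\big(K(1)-1-\Theta\big)^2=\E_F\big(K(1)-1\big)\leq N .$$
On $\Omega_0$ at least $N/2$ sites remain unvisited, and \eqref{elem} gives $\int_0^1\beta\,d\tau\geq N/8-\Theta$. Hence on $\Omega_0$ either $\int_0^1\beta\,d\tau\geq N/16$, or $\Theta-(K(1)-1)\geq N/32$. The inequalities of Markov and Chebyshev, with Lemma \ref{lem:early}, show that
$$N\,\E[F;\Omega_0]\leq C\,\cE(\sqrt F)+C\int F\,d\nu .$$
This inequality is homogeneous, so it holds for every function that is bounded above and away from zero. Apply it to $(|\sqrt F-1|+\varepsilon)^2$ and let $\varepsilon\to0$. To conclude, note that $\cE(|u-1|)\leq\cE(u)$ and $\int(\sqrt F-1)^2d\nu\leq2\Var_\nu(\sqrt F)$.
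\end{proof}

\section{Functional Inequalities for the Kac Walk on a Graph}\label{sec:ineq}

We begin by transferring the form $\cE$ to the graph.

\begin{lemma}\label{lem:comp}
For $F$ as in Section \ref{sec:stick} and $R\geq1$,
$$\cE(\sqrt F)\leq C\Big(\frac{R^{1-\gamma}}\lambda D_\gamma(F)+N\cT_R\Big).$$
\end{lemma}

\begin{proof}
Let $u=\sqrt F$, let $z=1-e^{-\Delta_1}$, and let $x'\sim\nu$ be independent of $z$. Put $\Psi_i=u(z\be_i+(1-z)x')$. The argument of $\Psi_i$ has law $Nx_i\,\nu$, and given that it equals $x$ we have $z=(1-U)x_i$. In particular,
\begin{equation}\label{tail}
\sum_i\E[\Psi_i^2;Nz>R]\leq N\cT_R .
\end{equation}

Fix $i\neq j$ and freeze the other coordinates. Then $u$ is a function of $t=x_i/(x_i+x_j)$, which under $\nu$ has the law $\alpha(dt)=dt/(\pi\sqrt{t(1-t)})$. Passing from $\Psi_i$ to $\Psi_j$ replaces $t$ by $t'=Ut$, and $Nz=E_{ij}(t-t')$. So for $R\in[1,\infty]$,
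\begin{equation}\label{fibre}
\E\big[(\Psi_i-\Psi_j)^2;Nz\leq R\big]=\int E_{ij}\iint_{0<t-t'\leq\delta}\big(u(t)-u(t')\big)^2\frac{dt\,dt'}{2\pi\sqrt{t'(1-t)}}\;d\nu,
\end{equation}
where $t,t'\in(0,1)$ and $\delta=\min(1,R/E_{ij})$.

Since $\sqrt t-\sqrt{(t-\delta)_+}\leq\delta/\sqrt t$, the $t$-marginal of the inner measure is at most $\delta\alpha$. By reflection, so is the $t'$-marginal. The inner integral is therefore at most $4\delta\Var_\alpha(u)$.

When $R=\infty$, the inner measure has density $\frac\pi2\sqrt{t(1-t')}$ with respect to $\alpha\otimes\alpha$ on $\{t'<t\}$. This is at least $\pi/8$ if one of $t,t'$ lies in $[\frac14,\frac34]$, a set of $\alpha$-measure $1/3$. In this case the inner integral is at least $\frac\pi{48}\Var_\alpha(u)$.

The lower bound gives $\cE(u)\leq\frac CN\sum_{i<j}\E(\Psi_i-\Psi_j)^2$. On $\{Nz\leq R\}$ apply \eqref{gap} to the vector $\Psi$, and then the upper bound for \eqref{fibre}. On $\{Nz>R\}$ use $\frac1N\sum_{i<j}(\Psi_i-\Psi_j)^2\leq\sum_i\Psi_i^2$ and \eqref{tail}. The result is
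$$\cE(u)\leq\frac C\lambda\sum_{i<j}c_{ij}\int\min(E_{ij},R)(u-Q_{ij}u)^2\,d\nu+CN\cT_R .$$
Finally, $\min(E,R)\leq R^{1-\gamma}(1+E)^\gamma$ and $(\sqrt a-\sqrt b)^2\leq\frac14\psi(a,b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
First let $F$ be as in Section \ref{sec:stick}. We split $\cB$ into three parts. The part $\tau\leq1$ is bounded by Lemma \ref{lem:early}.

Outside $\Omega_0$ we have $K(\tau)\geq N/32$ for all $\tau\geq1$. Also,
$$\sum_j\big(\sqrt{m_j}-\sqrt{m_{I(\tau)}}\big)^2\leq2\sum_j\big(\sqrt{m_j}-\sqrt m\big)^2+2N\big(\sqrt{m_{I(\tau)}}-\sqrt m\big)^2 .$$
Use \eqref{Bref} with $\Omega=\{K(\tau)\geq N/32\}$ and condition on $Y(\tau)$. Lemma \ref{lem:site} and \eqref{Aref} give
$$\E_F\Big[\int_1^\infty\beta\,d\tau;\Omega_0^c\Big]\leq130\,\cA .$$

On $\Omega_0\in\cG_1$ we use \eqref{girs}, and then \eqref{elem} with $s=LN$:
\begin{align*}
\E_F\Big[\int_1^\infty\beta\,d\tau;\Omega_0\Big]&\leq\E\big[\ell(F)-\ell(m_{I(1)}(1));\Omega_0\big]\\
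&\leq CLN\,\E\big[(\sqrt F-1)^2;\Omega_0\big]+\int F\log_+(e^{-LN}F)\,d\nu .
\end{align*}
By \eqref{KQS}, $\Var_\nu(\sqrt F)\leq D_0(F)/\lambda$. Proposition \ref{prop:H} and Lemmas \ref{lem:A} and \ref{lem:bad} now yield
$$H(F)\leq CL\Big(\frac{D_0(F)}\lambda+\cE(\sqrt F)\Big)+C\int F\log_+(e^{-LN}F)\,d\nu .$$
Since $D_0\leq D_\gamma$, Lemma \ref{lem:comp} gives \eqref{main}.

Next, let $F$ be bounded above and away from zero, but allow it to depend on the signs of the velocities. Let $S_i$ be the average over the sign of $v_i$, and let $\bar F=S_1\cdots S_NF$. Replacing $F$ by $\bar F$ leaves $\cT_R$ unchanged, and by convexity does not increase the other terms on the right of \eqref{main}. As $Q_{ij}=Q_{ij}S_i$, we have $H(F)-H(S_iF)\leq J_{ij}$ for each $j\neq i$. Taking $\xi=\be_i$ in \eqref{gap} gives $\sum_{j\ne i}c_{ij}\geq\lambda/2$. By tensorisation of the entropy on $\{\pm1\}^N$, and \eqref{JD}, which does not use evenness,
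$$H(F)-H(\bar F)\leq\sum_i\big(H(F)-H(S_iF)\big)\leq\frac4\lambda\sum_{i<j}c_{ij}J_{ij}\leq\frac4\lambda D_0(F).$$
So \eqref{main} holds for $F$.

For a general $F$ we may assume $H(F)<\infty$, since otherwise the right side of \eqref{main} is infinite. The truncation $F_n=\max(1/n,\min(F,n))$ satisfies $D_\gamma(F_n)\leq D_\gamma(F)$ and $\int F_n\,d\sigma\to1$. Apply \eqref{main} to $F_n/\int F_n\,d\sigma$, and use dominated convergence in the remaining terms.
\end{proof}

The logarithm in \eqref{poly} comes from the fact that the chain returns many times to an energetic particle. Let $n_R=\frac1N\sum_i\int_{v_i^2>R}F\,d\sigma$.

\begin{lemma}\label{lem:hot}
For every probability density $F$ and every $R\geq1$,
$$\Big(\frac18\log R-1\Big)n_R\leq\frac{4d_0}\lambda+\frac2{\sqrt R}\,n_{R/2}.$$
\end{lemma}

\begin{proof}
By sign averaging and truncation we may take $F$ as in Section \ref{sec:stick}. We may also assume $R\leq N$, as otherwise $n_R=0$. Put $n_*=\lceil N/\sqrt R\rceil\leq2N/\sqrt R$. Let $W_j$ be the number of $n<n_*$ with $I_{n+1}=j$ and $Y_j(\tau_n)>R/(2N)$. From $(\sqrt r-1)^2\geq r/2-1$, \eqref{pred} and $Y_j\leq x_j$, we get
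$$\cA\geq\frac12\sum_j\E_FW_j-n_*\,n_{R/2}.$$
By Lemma \ref{lem:A}, it suffices to show that $\E[W_j|x]\geq\frac14\log R-2$ when $x_j>R/N$.

By \eqref{Z}, the numbers $z_n=\E[Z_j^n|x]$ satisfy $z_{n+1}\leq z_n-\frac23z_n^2$. Hence $z_{n_*}\leq3/(2n_*)$. Each visit to $j$ multiplies $Z_j$ by a fresh copy of $U$, and $\E\log(1/U)=2$. The expected number of visits in the first $n_*$ steps is therefore
$$\tfrac12\,\E\big[\log(x_j/Z_j^{n_*})\,\big|\,x\big]\geq\tfrac12\log\big(\tfrac23\sqrt R\big).$$
After the first visit with $U\leq1/2$ we have $Y_j\geq x_j/2>R/(2N)$. So on average at most $1/\P(U\leq1/2)=\sqrt2$ of these visits are missed by $W_j$. This gives the required bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cerc}]
The last term of \eqref{main} vanishes, and we may assume $0<h\leq L$.

$(i)$ Take $R=N$, for which $\cT_R=0$.

$(ii)$ We have $\cT_R\leq\cM R^{1-k}$. Choose $R=C_1h^{-1/(k-1)}$, with $C_1=C_1(k,L,\cM)$ so large that $R\geq1$ and $CL\cT_R\leq h/2$. This proves the first inequality in \eqref{poly}.

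For the second, apply Lemma \ref{lem:hot} at the levels $2^{-l}\sqrt R$ for $0\leq l<\lceil4k\rceil$, and bound the last value of $n$ by $1$. For $R\geq R_0(k)$ this gives
$$n_{\sqrt R}\leq C_k\Big(\frac{d_0}{\lambda\log R}+R^{-k}\Big).$$
Now use \eqref{main} at level $\sqrt R$, together with $\cT_{\sqrt R}\leq R\,n_{\sqrt R}+\cM R^{1-k}$:
$$h\leq C_2(k,L,\cM)\Big(\frac{R\,d_0}{\lambda\log R}+R^{1-k}\Big).$$
The same choice of $R$, with a larger $C_1$, finishes the proof.

$(iii)$ Here $\cT_R\leq C_{a,\mu}\cM\exp(-aR^{\mu/2}/2)$. Take $R=C_3[\log(2+1/h)]^{2/\mu}$, with $C_3$ so large that $R\geq1$ and $CL\cT_R\leq h/2$.
\end{proof}

We now turn to the master equation.

\begin{theorem}\label{thm:rate}
Let $F_t$ solve \eqref{master} with $F_0\leq e^{LN}$, $L\geq1$, and let $h(t)=H(F_t)/N$.
\begin{enumerate}
\item[(i)] If $\gamma=1$, then $h(t)\leq h(0)\,e^{-\lambda t/(CL)}$.
\item[(ii)] If $\gamma=0$ and $\cM_{2k}(F_0)\leq\cM$ with $k>1$, there is $\kappa=\kappa(k,L,\cM)>0$ such that
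$$h(t)\leq\Big(h(0)^{-\frac1{k-1}}+\kappa\lambda t\Big)^{-(k-1)}.$$
\end{enumerate}
\end{theorem}

\begin{proof}
Replacing $F_0$ by $(1-\varepsilon)F_0+\varepsilon$ and letting $\varepsilon\to0$, we may assume that $F_0$ is bounded away from zero. The semigroup is Markov, so it preserves upper and lower bounds, and $h'=-d_\gamma$. Both claims follow from Theorem \ref{thm:cerc} once we bound the moments for $\gamma=0$.

In that case $v(t)=O\,v(0)$, with a random orthogonal matrix $O$ independent of $v(0)$. The energies form a Markov process by themselves, so we may give the initial velocities independent random signs. The inequalities of Khintchine and Jensen yield
$$\E|v_i(t)|^{2k}\leq C_k\,\E\Big(\sum_jO_{ij}^2v_j(0)^2\Big)^k\leq C_k\,\E\sum_jO_{ij}^2|v_j(0)|^{2k}.$$
Summing over $i$ gives $\cM_{2k}(F_t)\leq C_k\cM_{2k}(F_0)$.
\end{proof}

\begin{remark}
The time scale in Theorem \ref{thm:rate} is the diffusive one, $n^2$, on a torus of side $n$. It is of order one on expanders and on the complete graph, where \eqref{CCE} gives $N^{1/(k-1)}$ for $\gamma=0$. For $0<\gamma<1$, Theorem \ref{thm:cerc} gives a rate along any solution whose moments stay bounded. We do not prove such moment bounds on general graphs.
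\end{remark}

\section{Projected Tensorisation}\label{sec:tensor}

In \cite{CCRLV,CCE} product measures are conditioned to the sphere. For our purposes it is simpler to project them radially, which needs no local limit theorem.

Fix a probability density $f$ with $H(f|M_1)<\infty$ and second moment in $[1,\infty)$. For each $N$ let $w_i=s_i\eta_i$, $1\leq i\leq N$, where the $\eta_i$ are independent with density $f$. We assume that the numbers $s_i\geq1$ are bounded uniformly in $N$, and that their empirical distribution converges. Let $f_i$ be the density of $w_i$, and set
$$\bar f=\lim_N\frac1N\sum_if_i,\qquad s=\int w^2\bar f\,dw,\qquad\bar H=\lim_N\frac1N\sum_iH(f_i|M_1).$$

\begin{prop}\label{prop:proj}
Let $L\geq1+\bar H$. For all large $N$ there are probability densities $G_N\leq e^{LN}$ on the sphere such that
$$D_\gamma(G_N)\leq4\sum_{i<j}c_{ij}\cD_\gamma(f_i,f_j)$$
for any weights, and
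$$\limsup_N\cM_{2k}(G_N)\leq2^k\int|w|^{2k}\bar f\,dw,\qquad\liminf_N\frac{H(G_N)}N\geq H(\bar f|M_s).$$
\end{prop}

\begin{proof}
Let $P=f_1\otimes\dots\otimes f_N$, and let $G$ be the density of $v=\sqrt N\,w/|w|$. It is an integral of $P$ along rays. Since $\psi$ is convex and homogeneous of degree one,
$$\int(1+E_{ij})^\gamma\psi(G,G\circ\cR_{ij,\theta})\,d\sigma\leq\int_{\R^N}(1+v_i^2+v_j^2)^\gamma\,\psi(P,P\circ\cR_{ij,\theta})\,dw .$$
The event $\{\sum_{l\neq i,j}w_l^2<N/2\}$ is independent of $(w_i,w_j)$ and has exponentially small probability. On it we use $v_i^2+v_j^2\leq N$. Outside it, $v_i^2\leq2w_i^2$ and $v_j^2\leq2w_j^2$. This gives the moment bound for $G$, and the bound on $D_\gamma(G)$ with constant $2+o(1)$.

Under the standard Gaussian measure, $G(v)$ is the conditional expectation of $P/M_1^{\otimes N}$ given $v$. By Jensen's inequality and the law of large numbers,
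$$\int\big(G-\tfrac12e^{LN}\big)_+d\sigma\leq\P\Big(\sum_i\log\frac{f_i}{M_1}(w_i)>LN-\log2\Big)\to0 .$$
Let $G_N$ be $\min(G,\frac12e^{LN})$, normalised. Truncation does not increase $D_\gamma$ or $\cM_{2k}$, so only the entropy bound remains.

This is the lower semicontinuity property of \cite{CCRLV}, and we include the short argument. Let $\phi$ be bounded and Lipschitz. As $|w|^2/N\to s$ in probability,
$$\int\frac1N\sum_i\phi(v_i)\,G_N\,d\sigma\to\int\phi(w/\sqrt s)\,\bar f(w)\,dw .$$
The length of a standard Gaussian vector is independent of its direction, and lies within $2$ of $\sqrt N$ with probability at least $1/2$. Hence
$$\int e^{\sum_i\phi(v_i)}d\sigma\leq2e^{2\sqrt N\,\mathrm{Lip}(\phi)}\Big(\int e^\phi M_1\Big)^N.$$
Use $\sum_i\phi(v_i)$ in the variational formula for $H(G_N)$, let $N\to\infty$, and take the supremum over $\phi$.
\end{proof}

\section{The Limit Equation and Optimality}\label{sec:opt}

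\begin{proof}[Proof of Corollary \ref{cor:KB}]
Apply Proposition \ref{prop:proj} with $f_i=f$ and $L=1+H_0$. On the complete graph $\sum_{i<j}c_{ij}=N$ and $\lambda\geq2$, so $D_\gamma(G_N)/N\leq4\cD_\gamma(f,f)$. Apply \eqref{poly} to $G_N$ and let $N\to\infty$.
\end{proof}

The Maxwellian mixtures used below go back to \cite{BC,CCRLV,E}, and mixtures with a very cold component appear in \cite{GWX}.

\begin{proof}[Proof of Theorem \ref{thm:opt}]
The constants implied by $\lesssim$ and $\asymp$ depend only on $k$ and $\gamma$. We start with two estimates for a pair of particles. From $\psi(x,y)\leq(x+y)\log^2(x/y)$ and scaling,
\begin{equation}\label{two1}
\cD_\gamma(M_T,M_{T'})\lesssim T^\gamma(T/T'-1)^2\qquad(1\leq T'\leq T\leq3T').
\end{equation}
Next, for $T\geq4$ and $0<\vartheta\leq1$, let $f_{\vartheta,T}=(1-\frac1T)M_\vartheta+\frac1TM_T$. Write $f_{\vartheta,T}^{\otimes2}=a+b$, where $b$ is the sum of the two mixed terms. Then $a$ is radial and $b/a\leq2T^{3/2}\vartheta^{-1/2}$. If $b'$ is a rotation of $b$, then $\psi(a+b,a+b')\leq(b+b')\log(1+\sup(b/a))$. Thus
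\begin{equation}\label{two2}
\cD_\gamma(f_{\vartheta,T},f_{\vartheta,T})\lesssim T^{\gamma-1}\log(T/\vartheta).
\end{equation}

In parts (i) and (iii) we fix a large $T$, put $\delta=T^{1-k}$, and then take $N$ large. With $G_N$ from Proposition \ref{prop:proj}, we set $F=1-\delta+\delta G_N$. Convexity and the usual bound on the entropy of a mixture give
\begin{equation}\label{mix}
\delta H(G_N)-\log2\leq H(F)\leq\delta H(G_N),\qquad D_\gamma(F)\leq\delta D_\gamma(G_N).
\end{equation}
In each case $\int|w|^{2k}\bar f\lesssim T^{k-1}$, so that $\cM_{2k}(F)\lesssim1$.

$(i)$ For $\gamma=0$ take the complete graph and $f_i=f_{1,T}$. By \eqref{two2}, $D_0(G_N)\lesssim NT^{-1}\log T$.

For $\gamma>0$ let $T=2^p$, with $N$ a multiple of $T$. Divide the particles into groups $V_0,\dots,V_p$ of sizes $N\pi_l$, where
$$\pi_l=2^{-p+\lfloor(p-l)\gamma/2\rfloor}\qquad(1\leq l\leq p).$$
Then $\pi_0\to1$ as $T\to\infty$. Set $c_{ij}=1/|V_0|$ inside $V_0$, $c_{ij}=1/|V_{l-1}|$ between $V_{l-1}$ and $V_l$, and $c_{ij}=0$ otherwise.

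To bound $\lambda$, take $\xi\in\R^N$ with mean zero on $V_0$. Let $X_l$ be independent and uniform in $V_l$, and put $g_0=\|\xi_{X_0}\|_2$ and $g_l=\|\xi_{X_l}-\xi_{X_{l-1}}\|_2$. Since $\pi_l/\pi_q\lesssim2^{-(l-q)\gamma/2}$ for $q\leq l$, Young's convolution inequality gives
$$\sum_i\xi_i^2\leq N\sum_l\pi_l\Big(\sum_{q\leq l}g_q\Big)^2\lesssim N\sum_l\pi_lg_l^2=\sum_{i<j}c_{ij}(\xi_i-\xi_j)^2 .$$
Hence $\lambda\gtrsim1$. Take $f_i=M_{2^l}$ for $i\in V_l$. By \eqref{two1},
$$D_\gamma(G_N)\lesssim N\sum_{l\geq1}\pi_l2^{l\gamma}\lesssim NT^{\gamma-1}.$$

In both examples $\bar H\lesssim1$, so $L$ can be chosen independently of $T$. Also $\bar f\to M_1$ in $L^1$ as $T\to\infty$, whereas $s\geq3/2$. Pinsker's inequality gives $H(\bar f|M_s)\gtrsim1$, and so $H(G_N)\asymp N$. By \eqref{mix}, $h\asymp T^{1-k}$, and $d_\gamma\lesssim\lambda hT^{\gamma-1}$, with an additional factor $\log T$ when $\gamma=0$. This is the claim.

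$(ii)$ Let $\xi\neq0$ have mean zero and give equality in \eqref{gap}. Put $g=\sum_i\xi_iv_i^2$. Then
$$\int g^2d\sigma=\frac{2N}{N+2}\sum_i\xi_i^2,\qquad g-Q_{ij}g=\tfrac12(\xi_i-\xi_j)(v_i^2-v_j^2).$$
The sixth moments of $\sigma$ are bounded uniformly in $N$. A second order expansion therefore shows that $F=1+\varepsilon g$ satisfies $D_1(F)\leq C\lambda H(F)$ for small $\varepsilon$.

On a torus of side $n$, take $f_i=M_{T_i}$ with $T_i=2+\cos(2\pi i_1/n)$, where $i_1$ is the first coordinate of the site $i$. Let $F=G_N$. The limit $\bar f$ is a fixed density that is not a Maxwellian, so $h\gtrsim1$. By \eqref{two1}, $D_\gamma(F)\lesssim\sum_{i<j}c_{ij}(T_i-T_j)^2\leq\lambda N$.

$(iii)$ Take the complete graph and $f_i=f_{\vartheta,T}$ with $\vartheta=e^{-1/\delta}$, allowing $L$ to depend on $T$. The interval $[-\sqrt\vartheta,\sqrt\vartheta]$ has mass at least $1/2$ under $\bar f$, and at most $\sqrt\vartheta$ under $M_s$. Thus $H(\bar f|M_s)\geq1/(4\delta)-\log2$, and $h\geq1/8$ for large $T$ and $N$. On the other hand, \eqref{two2} and \eqref{mix} give
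$$d_\gamma\lesssim\delta\,T^{\gamma-1}\Big(\log T+\frac1\delta\Big)\lesssim T^{\gamma-1},$$
which tends to zero as $T\to\infty$.
\end{proof}

\end{document}
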